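\documentclass[reprint,onecolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}

\def\Tr{\mathop{\rm Tr}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\op{{\rm op}}
\def\cN{{\cal N}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}

\begin{document}

\title{How much does vacuum hinder an accelerated mirror?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the photons created by a perfectly conducting plane in relativistic motion along its normal. For a sudden start, the occupation of each accelerated mode is obtained exactly for both polarizations, and it becomes Planckian at vanishing transverse momentum. Arbitrary bounded proper accelerations $a(\tau)$ of finite duration are then treated, with no expansion in displacement or speed. The photon number per unit area is finite if and only if $a\in H^{1/2}$, and the energy if and only if $a\in H^1$. This energy is never below $(5/2048)\int(\dot a^2+a^4)d\tau$. Its ratio to the linear response value is bounded above and below in terms of the accumulated rapidity alone.
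\end{abstract}

\maketitle

A neutral conductor that changes its velocity in empty space leaves photons behind, and the agent that moves it must supply their energy. For a massless field on a line, this cost follows from the reflection of light rays. In three spatial dimensions, however, transverse momentum acts as a mass. Oblique photons lag behind the light front, the mirror can overtake them and strike them again, and ray tracing no longer solves the wave equation. It is therefore not obvious how many photons a relativistic mirror creates, or whether its losses obey any law of the Larmor type.

Sadurn\'i, Est\'evez and D\'iaz-Cruz \cite{sed} considered a polarizer that starts from rest with constant acceleration $\alpha$. They estimated by stationary phase the occupation of the bound modes in front of it, found no thermal factor, and inferred a damping of the motion. The overlaps were examined further in \cite{es}; for the bound modes and the stress near an eternally accelerated plane, see \cite{saa,cd}. Exact results for general trajectories belong to the massless theory on a line \cite{fd,good}. For a plane, the dissipation is known in linear response \cite{fv,mn}, with extensions to higher powers of the displacement \cite{fg}, to nonrelativistic sidebands \cite{mmt} and to weakly reflecting mirrors \cite{lcc}. Friis, Lee and Louko \cite{fll} showed, to first order in the acceleration of a cavity, that the photon number is finite for a smooth onset and infinite for an abrupt one; on discontinuities see also \cite{disc}. Here we first replace the estimate of \cite{sed} by an exact formula, Eq.~(\ref{Nn}), whose limits differ from those reported there. We then allow general trajectories and obtain the photon number law (\ref{number}) and the energy laws (\ref{lower}) and (\ref{energy}). To our knowledge, these are the first such bounds for a conducting plane that hold at all speeds. The method treats the transverse momentum as a spectral parameter. It borrows the idea of trace identities from the Zakharov--Shabat problem \cite{zs}, and the use of imaginary spectral parameter for rough potentials from \cite{kvz}.

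Let $\hbar$ and the speed of light be 1, and let $c$ denote positive numerical constants that do not depend on the trajectory. The mirror moves along $X$, with proper time $\tau$ and proper acceleration $a(\tau)$. Initially it is inertial and the field is in its ground state. The $X$ components of the magnetic and electric fields are invariant under boosts along $X$. On the conductor the first one vanishes and, by Gauss's law, so does the normal derivative of the second. For each transverse wave vector of length $k$, the TE and TM photons are thus Klein--Gordon fields of mass $k$ in the $(T,X)$ plane, with Dirichlet and Neumann conditions respectively \cite{fll}. Quantities per unit area are obtained with the measure $k\,dk/2\pi$.

We begin with the sudden start. In units of $1/\alpha$, put $T=x\sinh\eta$ and $X=x\cosh\eta$. The mirror sits at $X=1$ for $T<0$ and at $x=1$ afterwards. With $\kappa=k/\alpha$ and $\nu=\omega_n/\alpha$, the accelerated modes are $\psi=f(x)e^{-i\nu\eta}/\sqrt{2\nu}$, where
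\begin{equation}
(x\partial_x)^2f=(\kappa^2x^2-\nu^2)f,\qquad \int_1^\infty f^2\,\frac{dx}{x}=1 .
\label{modes}
\end{equation}
Hence $f\propto K_{i\nu}(\kappa x)$, which is proportional to the Hankel function of \cite{sed}. The frequencies $\nu>\kappa$ solve $K_{i\nu}(\kappa)=0$ for TE photons, labelled $j=0$, and $K'_{i\nu}(\kappa)=0$ for TM photons, labelled $j=1$. Multiplying (\ref{modes}) by $2f'$, integrating, and using the Hellmann--Feynman theorem, we get
\begin{equation}
f'(1)^2+(\nu^2-\kappa^2)f(1)^2=2\kappa^2\!\int_1^\infty\! xf^2dx=2\kappa\nu\nu',\qquad \nu'\equiv\frac{d\nu}{d\kappa}.
\label{virial}
\end{equation}
In particular $\kappa\nu'\le\nu$, since $\nu^2=\int x(f'^2+\kappa^2f^2)dx$.

The inertial modes, normalized in the rapidity $\theta>0$, are $[e_\theta-(-1)^je_{-\theta}]/(2\sqrt\pi)$, with $e_\theta=\exp\{-i\kappa[x\sinh(\eta+\theta)-\sinh\theta]\}$. Pair creation is governed by $w_\theta(\eta)=\int_1^\infty(e_\theta\partial_\eta\psi-\psi\partial_\eta e_\theta)dx/x$ at $\eta=0$, where $w_{-\theta}=-w_\theta^*$. The wave equation gives $\partial_\eta w_\theta=(\psi\partial_xe_\theta-e_\theta\partial_x\psi)_{x=1}$. Moreover, $w_\theta$ is analytic for $-\pi<\im\eta<0$ and vanishes as $\eta\to\infty-i\pi/2$. Therefore $\sqrt{2\nu}\,w_\theta(0)=f'(1)I_0+if(1)I_1$, where
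\begin{equation}
I_j(\theta)=\int_0^{\infty-i\pi/2}\![\kappa\sinh(\eta+\theta)]^j\,e^{-i\nu\eta-i\kappa[\sinh(\eta+\theta)-\sinh\theta]}\,d\eta .
\end{equation}
Squaring the Bogoliubov coefficient and using (\ref{virial}), we arrive at the {\it exact} number of photons in a normalized accelerated mode,
\begin{equation}
N_n=\frac{\kappa\nu'}{\pi(\nu^2-\kappa^2)^j}\int_0^\infty[\re I_j(\theta)]^2\,d\theta .
\label{Nn}
\end{equation}

The phase in $I_j$ has no real stationary point, because its derivative is $\rho(\eta+\theta)$, with $\rho(\theta)=\nu+\kappa\cosh\theta$. Let $g=(\kappa\sinh\theta)^j$ and $Lg=\partial_\theta(g/\rho)$. Four partial integrations give $I_j=(-ig-Lg+iL^2g+L^3g)/\rho$ plus an integral of $L^4g$, which can be moved to the real axis. For $1\le m\le4$ we have $|L^mg|\le c\nu^j\kappa\cosh\theta/\rho^{m+1}$, so that $\re I_j=-Lg/\rho+O(\nu^j\rho^{-4})$. In $L^2(d\theta)$, the first term has norm at least $c\nu^{j-2}$ and the error at most $c\nu^{j-4}\sqrt{\ln(2\nu/\kappa)}$. Uniformly in $\kappa$ and $n$, then,
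\begin{equation}
N_n=\frac{\kappa^3\nu'}{\pi}\left[1+O\!\left(\frac{\sqrt{\ln(2\nu/\kappa)}}{\nu^2}\right)\right]^2\int_0^\infty\frac{d\theta}{\rho^6}\times
\begin{cases}\sinh^2\theta,&{\rm TE},\\ (\kappa+\nu\cosh\theta)^2/(\nu^2-\kappa^2),&{\rm TM}.\end{cases}
\label{weak}
\end{equation}
This is $O(\alpha^3)$ for weak acceleration at given $k$ and $\omega_n>k$. The terms proportional to $1/\alpha$ in the estimate of \cite{sed} are absent.

Two further limits are explicit: $\nu\to\infty$ at fixed $\kappa$, and $\kappa\to0$ with $\nu$ in a compact subset of $(0,\infty)$. In both, the power series of $K_{i\nu}$ shows that $\nu\ln(2/\kappa)+\arg\Gamma(1+i\nu)$ is constant along a level, up to a term that is $O(\kappa^2/\nu)$ together with its derivatives $\kappa\partial_\kappa$ and $\partial_\nu$. Thus $\kappa\nu'\simeq\nu/\ln(2\nu/\kappa)$. In the first limit, the integral in (\ref{weak}) approaches $1/(20\kappa^2\nu^4)$ for both polarizations. In the second, put $y=\kappa e^\theta/2$. The substitution $\eta\mapsto ye^\eta$ gives $\re I_j=\re[(-i)^jy^{i\nu}e^{-\pi\nu/2}\Gamma(j-i\nu)]+O(y)$ for $y\le1$, while $\re I_j=O(y^{-2})$ for $y\ge1$. The integral in (\ref{Nn}) is then $\frac12e^{-\pi\nu}|\Gamma(j-i\nu)|^2\ln(1/\kappa)+O(1)$. We find
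\begin{equation}
N_n\simeq\frac{1}{20\pi\nu^3\ln(2\nu/\kappa)}\quad(\nu\to\infty),\qquad
N_n=\frac{1}{e^{2\pi\nu}-1}+O\!\left(\frac1{\ln(1/\kappa)}\right)\quad(\kappa\to0).
\label{limits}
\end{equation}
The Unruh distribution \cite{unruh} is present after all, although it is approached only logarithmically. The strictly massless problem on a line was studied in \cite{nico}.

Now we let the trajectory be general. From here on, $a$ is any bounded measurable function of compact support, of either sign, and $\Delta=\int|a|d\tau$ is the accumulated rapidity. Consider the half-lines orthogonal to the world line on its right side, with proper distance $z>0$. Each is a Cauchy surface for that side. The field $\phi$ and its normal derivative $\Pi$ obey $\dot\phi=(1+az)\Pi$ and $\dot\Pi=[(1+az)\phi']'-k^2(1+az)\phi$. This is only the chain rule, so it remains true where the half-lines cross. We join the odd extension of the TE field and the even extension of the TM field into a single field on the whole $z$ axis, with Hamiltonian $H=\frac12\int(1+a|z|)(\Pi^2+\phi'^2+k^2\phi^2)dz$.

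Expand this field as $\phi=\int d\theta\,(b_\theta e^{ikz\sinh\theta}+{\rm h.c.})/\sqrt{4\pi}$, with an extra factor $-ik\cosh\theta$ in front of $b_\theta$ for $\Pi$. Write $\theta=u+v$ and $\theta'=u-v$. In $\Pi^2+\phi'^2+k^2\phi^2$, the $b^\dagger b$ terms carry the factor $2k^2\cosh^2u$ and the momentum $q=2k\cosh u\sinh v$. The $bb$ terms carry $-2k^2\sinh^2u$ and $q=2k\sinh u\cosh v$. The Fourier transform of $|z|$ is the finite part of $-2/q^2$, so both $k$ and $u$ cancel. What remains are the convolution kernels $A=-1/(4\pi\sinh^2v)$ and $B=1/(4\pi\cosh^2v)$. With $p=-i\partial_\theta$, and up to a constant,
\begin{equation}
H=b^\dagger(kC+aA)b+\frac a2\,(bBb+b^\dagger Bb^\dagger),\qquad
C=\cosh\theta,\quad A=p\coth\pi p,\quad B=\frac{p}{\sinh\pi p}.
\label{H}
\end{equation}
The functions $A$ and $B$ are those produced by Unruh's transformation \cite{unruh} for the sum of two wedge Hamiltonians. The useful facts are that $k$ enters linearly and that the pair term is bounded, $\|B\|_\op=1/\pi$.

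For kernels $F(\theta,\theta')$ we use the Hilbert--Schmidt product $(F,G)$ and norm $\|F\|$. We write $C_2F=CF+FC$ and $A_2F=AF+FA$, and $\|\cdot\|_r$ is the norm in $L^r(d\tau)$. The evolution $b(\tau)=Ub_{\rm in}+Vb_{\rm in}^\dagger$ obeys $i\dot U=hU+aBV^*$ and $i\dot V=hV+aBU^*$, where $h=kC+aA$ and the star is complex conjugation. The symmetric kernel $Z=V(U^*)^{-1}$ therefore satisfies
\begin{equation}
i\dot Z=(kC_2+aA_2)Z+aB+aZBZ,\qquad Z(-\infty)=0 .
\label{ric}
\end{equation}
The left side of the mirror is described by $a\to-a$, which after complex conjugation is the same as $k\to-k$. Both sides are included by letting $k$ run over the real line. The occupation matrix is $n_k=VV^\dagger=ZZ^\dagger(1-ZZ^\dagger)^{-1}$. After the motion, the photon number and the energy in the final rest frame are, per unit area,
\begin{equation}
\cN=\int\frac{dk}{2\pi}\,|k|\Tr n_k,\qquad \cE=\int\frac{dk}{2\pi}\,k^2\Tr(Cn_k).
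\end{equation}
The Dyson series in $aB$ gives $\|V\|_\op\le\sinh(\Delta/\pi)$, that is, $\|Z\|_\op\le\tanh(\Delta/\pi)$. Hence the quantity $S_k=\Tr\ln(1+n_k)$ satisfies
\begin{equation}
\|Z\|^2\le S_k\le\Tr n_k\le\frac{S_k}{1-\|Z\|_\op^2}\le S_k\cosh^2(\Delta/\pi).
\label{SN}
\end{equation}
The numerical coefficients below come from the positive operator $D=C_2^{-1}B=\int_0^\infty e^{-tC}Be^{-tC}dt$. Since $C_2=2\cosh u\cosh v$, its kernel is $1/(8\pi\cosh u\cosh^3v)$, and elementary integrals give
\begin{equation}
(B,D)=\frac3{128},\qquad (D,D)=\frac1{15\pi^2},\qquad (D,C_2^{-1}D)=\frac5{2048}.
\label{const}
\end{equation}

Some care is needed with the propagator $W(\tau,s)$ of $h$, which we require for $\im k\le0$. If $C$ is replaced by $C_M=\min(C,M)$, then $W$ is a Dyson series in the interaction picture of $aA$, entire in $k$. For $|\gamma|<1$, conjugation by $e^{\gamma\theta}$ adds to $h$ the bounded term $a[A(p+i\gamma)-A(p)]$. Since $\im A(p\pm i/2)=\pm\frac12\tanh\pi p$, we have for $\tau\ge s$
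\begin{equation}
\|W\|_\op\le e^{(\tau-s)\im k},\qquad
\|C^{1/2}WC^{-1/2}\|_\op\le e^{(\tau-s)\im k+\frac12\int_s^\tau|a|}.
\label{W}
\end{equation}
The choice $\gamma=\pm3/4$ bounds $C^{3/4}W$ on compactly supported data, uniformly in $M$. As $C-C_M\le C^{3/2}/\sqrt M$, the squared distance between solutions with cutoffs $M<M'$ is $O(|k|/\sqrt M)$. Thus $W$ has a strong limit that obeys (\ref{W}), is analytic for $\im k<0$ and is unitary for real $k$. The same comparison shows that every solution of finite energy is given by this limit.

For a source $J(\tau)$ of compact support with $\|J\|_2<\infty$, define $\Phi_k[J]=-i\int_{-\infty}^\tau WJW^{\rm T}ds$. It solves $i\dot\Phi=(kC_2+aA_2)\Phi+J$. At $k=-i\lambda$, Duhamel's formula on smooth compactly supported data shows that $W(\tau,\tau-t/\lambda)\to e^{-tC}$ strongly as $\lambda\to\infty$. Together with (\ref{W}), this gives
\begin{equation}
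\|\Phi_{-i\lambda}[J]\|_r\le\frac{\|J\|_r}{2\lambda},\qquad
\lambda\Phi_{-i\lambda}[J]\to-iC_2^{-1}J\quad\text{in }L^2(d\tau).
\label{damp}
\end{equation}
If $J$ does not depend on $k$, then $\Phi_k$ is bounded and analytic, and Poisson's formula reads $\int\Phi_k\,\lambda^2dk/(k^2+\lambda^2)=\pi\lambda\Phi_{-i\lambda}$. We apply this average to $\partial_\tau\|\Phi\|^2=2\im(\Phi,J)$ and let $\lambda\to\infty$. We do the same with $\partial_\tau(\Phi,C_2\Phi)$, which differs from $2\im(\Phi,C_2J)$ by at most $|a|(\Phi,C_2\Phi)$, and then use Gronwall's inequality. The results are
\begin{equation}
\int\frac{dk}{2\pi}\|\Phi\|^2=\int^\tau\!(J,C_2^{-1}J)\,ds,\qquad
e^{-\Delta}\!\int^\tau\!\|J\|^2ds\le\int\frac{dk}{2\pi}(\Phi,C_2\Phi)\le e^{\Delta}\!\int^\tau\!\|J\|^2ds,
\label{planch}
\end{equation}
where the second statement assumes $\|C_2^{1/2}J\|_2<\infty$.

The central step is to continue the nonlinear equation (\ref{ric}) in $k$. For the moment we use $C_M$, and we replace $B$ by $B_R=\chi B\chi$. Here $\chi=\chi(\theta/R)$ is a smooth cutoff, and $M$ is so large that $C_M=C$ on its support. In the interaction picture, (\ref{ric}) is then an ordinary differential equation for Hilbert--Schmidt kernels. Let $\sigma$ be the largest singular value of $Z$, with unit vectors such that $Z\xi=\sigma\zeta$ and $Z^\dagger\zeta=\sigma\xi$. For almost every $\tau$,
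\begin{equation}
\dot\sigma=\sigma\,[\langle\xi,C\xi\rangle+\langle\zeta,C\zeta\rangle]\im k+a(1-\sigma^2)\im\langle\zeta,B\xi\rangle .
\end{equation}
Hence $\|Z\|_\op\le\tanh(\Delta/\pi)$ throughout $\im k\le0$. By Gronwall's inequality $\|Z\|$ is bounded there too, so $Z$ exists for all $\tau$ and is analytic in $k$. Now take $k=-i\lambda$ with $\lambda\ge\|a\|_\infty$. From $C_2\ge2$ and $2|a(B,Z)|\le\lambda(Z,C_2Z)+a^2(B,D)/\lambda$ we obtain
\begin{equation}
\partial_\tau\|Z\|^2\le-\lambda\|Z\|^2+a^2(B,D)/\lambda,\qquad\text{so that}\quad\|Z\|_4\le c\|a\|_4/\lambda .
\label{Z4}
\end{equation}

For real $k$, the operator $O=1-ZZ^\dagger$ obeys $i\dot O=(h+aZB)O-O(h+aBZ^\dagger)$, and so $\partial_\tau\Tr\ln O=2a\im(B,Z)$. Consequently $S_k$ is the real part of the bounded analytic function $F(k)=2i\int a(B,Z)d\tau$. By (\ref{Z4}), $F(-i\lambda)=O(1/\lambda)$. Poisson's formula then shows that $S_k$ is integrable, and $F(-i\lambda)=\pi^{-1}\int S_k\,dk/(\lambda-ik)$. To evaluate the left side, we introduce the real kernels
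\begin{equation}
Y_\pm(\tau)=\int_0^\infty a(\tau\pm t)\,e^{-\lambda tC_2}B\,dt,\qquad \dot Y_\pm=\pm(\lambda C_2Y_\pm-aB).
\end{equation}
By (\ref{ric}), the combination $G=Z+iY_-$ equals $\Phi_{-i\lambda}[aZBZ-iaA_2Y_-]$. Integrating $\partial_\tau(Y_+,Z)$ over the whole motion, we obtain the identity
\begin{align}
\frac1\pi\int\frac{S_k\,dk}{\lambda-ik}&=2\int a\,(Y_+,B)\,d\tau-2i\int a\,(A_2Y_+,Y_-)\,d\tau+Q(\lambda),\nonumber\\
Q(\lambda)&=2\int a\,[(A_2Y_+,G)+(Y_+,ZBZ)]\,d\tau .
\label{master}
\end{align}

The terms of (\ref{master}) are controlled independently of the cutoffs. Indeed, $A\le|p|+1/\pi$, $|\partial_\theta B|\le B$ and $|\partial_\theta C_2|\le C_2$, so that
\begin{equation}
\|e^{-tC_2}B\|+\|A_2e^{-tC_2}B\|\le c\,\|(1+tC_2)e^{-tC_2}B\|\le c\,t^{-1/2}e^{-t}\sqrt{(B,D)} .
\end{equation}
The same majorant serves for $B_R$ when $R\ge1$. Young's inequality bounds $\|Y_\pm\|_4$ and $\|A_2Y_\pm\|_4$ by $c\|a\|_4/\lambda$. Then (\ref{damp}) and (\ref{Z4}) give $\|G\|_2\le c\|a\|_4^2/\lambda^2$ and $\|G\|_4=O(\lambda^{-2})$. By H\"older's inequality,
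\begin{equation}
|Q(\lambda)|\le c\,\|a\|_4^4/\lambda^3\qquad(\lambda\ge\|a\|_\infty).
\label{Q}
\end{equation}

We can now remove the cutoffs. As $M\to\infty$, the strong convergence of $W$ makes $Z$ converge for each $k$, while $S_k$ and $\int S_kdk$ remain bounded. As $R\to\infty$, (\ref{planch}) shows that $\Phi[aB_R]$ converges in $L^2(dk)$, uniformly in $\tau$, because $(B,D)$ is finite. Iterating $Z=\Phi[aB+aZBZ]$, with $\|BZ\|_\op\le1/\pi$, places the true $Z$ in the same space. Next we subtract the equations for $Z$ and for its cutoff version. The term $Z(B-B_R)Z$ tends to zero by dominated convergence, so Gronwall's inequality gives convergence of the solutions in $L^2(dk)$. It follows that $S_k$ converges in $L^1(dk)$, and that $Z$ converges at $k=-i\lambda$ by Poisson's formula. Equations (\ref{Z4})--(\ref{Q}) thus hold for the true mirror.

For $\lambda\to\infty$ we have $\lambda Y_\pm\to aD$, $\lambda A_2Y_\pm\to aA_2D$ and $\lambda Z\to-iaD$ in $L^4(d\tau)$. By (\ref{damp}), also $\lambda^2G\to-a^2C_2^{-1}A_2D$ in $L^2(d\tau)$. Hence
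\begin{align}
\lambda^2\!\int a\,(A_2Y_+,Y_-)\,d\tau&\to\mu_3\!\int a^3d\tau,&\mu_3&=(D,A_2D),\nonumber\\
\lambda^3Q(\lambda)&\to-2\mu_4\!\int a^4d\tau,&\mu_4&=(A_2D,C_2^{-1}A_2D)+\Tr(D^3B).
\label{mu}
\end{align}
To compute $\mu_3$, we use the Fourier transform $\hat D=(\pi/4)[1+(p-p')^2]/(\cosh\pi p+\cosh\pi p')$. The integral of $\hat D^2$ over $p'$ follows by differentiating $\int\cos(tp')\,dp'/(\cosh\pi p+\cosh\pi p')=2\sin(tp)/(\sinh t\,\sinh\pi p)$ in $t$ and $p$. With $P=\frac{32}{15}p+\frac{16}3p^3+\frac{16}5p^5$, we find
\begin{align}
\mu_3&=\frac1{16}\int\frac{p\coth\pi p}{\sinh^2\pi p}\left[P\coth\pi p-\frac1\pi\left(\frac{32}{15}+8p^2+8p^4\right)\right]dp\nonumber\\
&=\frac1{16}\,{\rm f.p.}\!\int\left[\frac{pP}3-\frac1{\pi^2}\left(\frac{16}{45}+\frac43p^2+4p^4\right)\right]\frac{dp}{\sinh^2\pi p}=\frac{8}{315\pi}.
\end{align}
Here we integrated by parts and used the finite-part moments of $\pi/\sinh^2\pi p$, which are $-2,\frac13,\frac1{15},\frac1{21}$ for $1,p^2,p^4,p^6$. Since $\Tr(D^3B)\ge0$, the Cauchy--Schwarz inequality gives
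\begin{equation}
\mu_4\ge\frac{\mu_3^2}{(B,D)}=\frac{8192}{297675\,\pi^2}>\frac5{2048}.
\label{mu4}
\end{equation}

We are ready to count photons. Let $\hat a(\Omega)=\int ae^{i\Omega\tau}d\tau$, and let $S_k^0=\iint B^2|\hat a(kC_2)|^2d\theta\,d\theta'$ be the value of $S_k$ in linear response. By Parseval's theorem, the first term on the right of (\ref{master}) equals $\pi^{-1}\int S^0_k\,\lambda\,dk/(k^2+\lambda^2)$. The second term is purely imaginary. Multiplying the real part of (\ref{master}) by $\lambda$ and letting $\lambda\to\infty$, we get $\int S_kdk=\int S_k^0dk=2\pi(B,D)\|a\|_2^2$. This equality and (\ref{Q}) imply
\begin{equation}
\delta(\lambda)\equiv\int\frac{k^2(S_k-S_k^0)}{k^2+\lambda^2}\,dk=-\pi\lambda\re Q(\lambda),\qquad
|\delta(\lambda)|\le c\,\|a\|_2^2\,\min\!\left(1,\frac{\|a\|_\infty^2}{\lambda^2}\right).
\label{delta}
\end{equation}
Integration over $0<\lambda<\Lambda$ produces the weight $|k|\arctan(\Lambda/|k|)$, with an error bounded independently of $\Lambda$. We let $\Lambda\to\infty$ by monotone convergence and use (\ref{SN}) and (\ref{const}). For {\it every} trajectory in our class,
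\begin{gather}
\cN_0-c\|a\|_\infty\|a\|_2^2\;\le\;\cN\;\le\;\cosh^2(\Delta/\pi)\left(\cN_0+c\|a\|_\infty\|a\|_2^2\right),\nonumber\\
\cN_0=\frac1{30\pi^3}\int|\Omega|\,|\hat a|^2d\Omega=\frac1{30\pi^3}\iint\left[\frac{a(\tau)-a(\tau')}{\tau-\tau'}\right]^2d\tau\,d\tau' .
\label{number}
\end{gather}
The photon number is therefore finite precisely when $a\in H^{1/2}$.

The imaginary part of (\ref{master}) separates the two sides of the mirror. Put $\cS_\pm=\int_0^\infty S_{\pm k}\,k\,dk/2\pi$. Multiplying by $\lambda^2$ and using (\ref{mu}), we see that $\cS_+$ and $\cS_-$ are finite or infinite together, so the same criterion holds on each side. We also obtain
\begin{equation}
\cS_-=\cS_++\frac8{315\pi}\int a^3d\tau,\qquad\text{hence}\qquad \cN\ge\frac8{315\pi}\left|\int a^3d\tau\right| .
\label{cubic}
\end{equation}

As for the energy, (\ref{mu}) and (\ref{delta}) give $\lambda^2\delta(\lambda)\to2\pi\mu_4\int a^4d\tau$. Since $C\ge1$ and $\Tr n_k\ge S_k$, monotone convergence and (\ref{mu4}) yield
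\begin{equation}
\cE\ge\int\frac{dk}{2\pi}\,k^2S_k=\int\left(\frac5{2048}\,\dot a^2+\mu_4a^4\right)d\tau\ge\frac5{2048}\int(\dot a^2+a^4)\,d\tau .
\label{lower}
\end{equation}
All members are infinite if $a\notin H^1$. The bound holds in any frame that moves along $X$, because a photon has energy at least $|k|$ in all of them.

For the converse, let $a\in H^1$ and define $\Xi=kZ+aD$, which equals $kZ$ after the motion. Equation (\ref{ric}) becomes
\begin{equation}
\Xi=\Phi[J]+\Phi[a\,\Xi BZ-a^2DBZ],\qquad J=i\dot aD-a^2A_2D .
\label{Xi}
\end{equation}
This is verified directly with $B_R$ and passes to the limit as before. The kernels $e^{\pm\theta/2}D$ and their first derivatives are square integrable, so both parts of (\ref{planch}) apply to $J$. Introduce the norm $|\Xi|_E^2=\int\|C^{1/2}\Xi\|^2dk/2\pi$. At the final time, $|\Xi|_E^2\le\cE\le\cosh^2(\Delta/\pi)|\Xi|_E^2$. Since $\Phi[J]$ is symmetric, (\ref{planch}) shows that $|\Phi[J]|_E^2$ then lies within a factor $e^{\pm\Delta}$ of
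\begin{equation}
\frac12\|J\|_2^2=\cE_0+\frac12\|A_2D\|^2\!\int a^4d\tau,\qquad \cE_0\equiv\frac1{30\pi^2}\int\dot a^2d\tau .
\end{equation}
Integrating the derivative of $|a|^{3/2}$ gives $\|a\|_\infty^3\le\Delta\|\dot a\|_2^2$. Hence $\int a^4d\tau\le\Delta^2\|\dot a\|_2^2$ and $\|a\|_2^3\le\Delta^2\|\dot a\|_2$. At each intermediate time we also have $\int\|Z\|^2dk\le c\|a\|_2^2$, by (\ref{SN}) and the value of $\int S_kdk$ for the acceleration truncated at that time. The two remaining sources in (\ref{Xi}) thus have norms at most $|a|\,|\Xi|_E/\pi$ and $c\,a^2\|a\|_2$. Iterating (\ref{Xi}) with the help of (\ref{W}), we get $|\Xi-\Phi[J]|_E\le c\Delta e^{c\Delta}\sqrt{\cE_0}$. This bounds $\cE$ from above for all $\Delta$, and from below for small $\Delta$. For the other values of $\Delta$ the lower bound is supplied by (\ref{lower}). Altogether,
\begin{equation}
e^{-c\Delta}\,\cE_0\le\cE\le e^{c\Delta}\,\cE_0 .
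\label{energy}
\end{equation}
The radiated energy is finite precisely when $a\in H^1$. The coefficient in $\cE_0$ agrees with the known linear response of a conducting plane \cite{mn}.

Finally, suppose that $a$ is piecewise smooth, with jumps $\alpha_l$. Equation (\ref{Xi}) still holds, with $\dot a$ a finite measure, and it gives $\|Z\|_\op=O(1/|k|)$. By (\ref{SN}), $|k|(\Tr n_k-S_k)$ is then integrable. Also $|\Omega\hat a|=|\sum_l\alpha_le^{i\Omega\tau_l}|+O(1/|\Omega|)$. If the photons are counted with the transverse cutoff $(2/\pi)\arctan(\Lambda/|k|)$, it follows from (\ref{delta}) that
\begin{equation}
\cN(\Lambda)=\frac{\ln\Lambda}{15\pi^3}\sum_l\alpha_l^2+O(1)\qquad(\Lambda\to\infty),
\label{jump}
\end{equation}
whatever the speeds attained.

These results answer the question raised in \cite{sed} for an ideal plane on a prescribed trajectory. When the mirror returns to rest, $\cE$ is the work done against the field, and (\ref{lower}) shows that every excursion has a strictly positive cost. By (\ref{energy}), the linear law of Abraham--Lorentz type gives this cost accurately whenever the accumulated rapidity is small, even if the displacement spans many of the emitted wavelengths. It fails for prolonged uniform acceleration. For a plateau of height $\alpha$ and duration $\tau_0$ between fixed smooth ramps, $\cE_0$ does not grow with $\tau_0$ and $\cN_0$ grows only logarithmically. Yet (\ref{cubic}) requires at least $8\alpha^3/(315\pi)$ photons per unit area and unit proper time on the trailing side. This also shows that the error term in (\ref{number}) has the correct order. Lastly, an abrupt start puts a finite number (\ref{Nn}) of photons in each trapped mode, but by (\ref{lower}) and (\ref{jump}) any completed trip that begins in this way radiates an infinite number and an infinite energy. The yield of a real device must therefore depend on its rise time or on the frequency at which it becomes transparent.

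\end{document}
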